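\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{mathtools, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\setlist[enumerate]{label=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}

\title[Bounding discrete models with given maximum likelihood degree]{Bounding discrete models\\ with given maximum likelihood degree}
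\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a discrete statistical model of dimension $r$ and maximum likelihood degree $k$ in the simplex $\Delta_n$ has degree at most $(2nk)^{c(r)}$. The model may have arbitrary singularities. It follows that for all $n$ and $k$, the models of maximum likelihood degree $k$ in $\Delta_n$ fall into finitely many semialgebraic families. For the proof we introduce `likelihood curves', which record the critical points of the likelihood function over a line of data, and we show that they have few branch points compared with their degree.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $\Delta_n\subseteq\RR^{n+1}$ be the simplex of probability vectors $p=(p_0,\dots,p_n)$. In this paper, a \emph{model} is a semialgebraic set $\MM\subseteq\Delta_n$ which contains a point with positive coordinates and whose Zariski closure in $\CC^{n+1}$ is irreducible. The \emph{dimension} and the \emph{degree} of $\MM$ are those of this closure. A data vector $u$ defines the log-likelihood function $\ell_u(p)=\sum_j u_j\log p_j$. The \emph{maximum likelihood (ML) degree} of $\MM$ counts, for general $u$, the complex critical points of $\ell_u$ among the smooth points of the closure with nonzero coordinates~\cite{CHKS,HS}. So the degree measures how complicated a model is, and the ML degree measures how hard it is to fit the model to data.

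\begin{example}\label{ex:running}
Fix $k\geq1$ and let $\MM_k\subseteq\Delta_2$ be parametrized by $t\mapsto(t,t^k,1-t-t^k)$. The critical points of $\ell_u$ are the solutions of
\begin{equation}\label{eq:running}
(u_0+ku_1)(1-t-t^k)=u_2(t+kt^k).
\end{equation}
Both the degree and the ML degree of $\MM_k$ equal $k$. In contrast, the curve $t\mapsto(t,t^k(1-t))$ has degree $k+1$, although $\ell_u$ has just one critical point on it. This second curve is not a model, because its coordinates do not sum to one.
\end{example}

It is natural to ask for all models in $\Delta_n$ with a given ML degree. For ML degree one, Huh~\cite{Huh14} and Duarte, Marigliano and Sturmfels~\cite{DMS} described the estimator in terms of an integer matrix, the Horn matrix. Bik and Marigliano~\cite{BiM} asked for a division of these models into finitely many families for each $n$. They treated the curves $t\mapsto(w_\nu t^{i_\nu}(1-t)^{j_\nu})_\nu$, reduced their classification to a bound on the degree, and proved the bound $2n-1$ for $n\leq4$. Am\'endola, Nguyen and Oldekop~\cite{ANO} extended this bound to all $n$ using a theorem of D'Angelo, Kos and Riehl~\cite{DKR}.

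\medskip
For higher ML degree, a bound on the degree amounts to a lower bound on the number of critical points. Such lower bounds are known in special families of toric models, see for example~\cite{DLL}. The ML degree of a smooth closed subvariety of a torus is a signed Euler characteristic~\cite{Huh13}. For singular varieties, the Euler characteristic of intersection cohomology gives only an upper bound~\cite{BW}, because singularities absorb critical points.

\medskip
Our main theorem bounds the degree for every simplex, every dimension and every ML degree.

\begin{theorem}\label{thm:main}
For every $r\geq1$ there is a computable constant $c(r)$ with the following property. Let $\MM\subseteq\Delta_n$ be a model of dimension $r$ and ML degree $k$. Then
\[
\deg(\MM)\leq(2nk)^{c(r)}.
\]
\end{theorem}

Hence the models of ML degree $k$ in $\Delta_n$ form finitely many families (Theorem~\ref{thm:classification}). The finiteness asked for in~\cite{BiM} is the case $k=1$. To our knowledge, no such bound was known for general $k$ even for singular curves. B\'ezout's theorem gives an inequality in the other direction (Remark~\ref{re:converse}). So for models of a fixed dimension, the degree and the ML degree are each bounded by a polynomial in the other and in $n$. The exponent must depend on $r$ (Example~\ref{ex:mixture}).

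\medskip
To prove Theorem~\ref{thm:main} we let $u$ move along a line. The critical points then sweep out a $k$-sheeted cover $C$ of that line, on which $p_0+\dots+p_n=1$. The $abc$ inequality of Brownawell and Masser~\cite{BrM} and Voloch~\cite{Vol} bounds the degree $D$ of $p$ on $C$ linearly in the number of branch points, zeros and poles. For an arbitrary algebraic function this number has the same order as $D$, and nothing follows. We show that the likelihood equations force it to be \emph{sublinear} in $D$.

\medskip
The reason is as follows. At a branch point two critical points $p,p'$ collide, so the curve traced by $w=p/p'$ passes through the identity of the torus. This curve satisfies $u\cdot\dlog w=0$, and $u$ has small degree. Thus $u\cdot\log w$ varies slowly, which lets us single out one branch of $\log w$ over a large region. On that region, Lelong's inequality shows that each passage through the identity uses up a large area. The total area available is controlled by $D$.

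\subsection*{Outline}
The Preliminaries define likelihood curves and state the sublinear bound, Theorem~\ref{thm:curves}. Section~\ref{sec:families} draws the consequences of Theorem~\ref{thm:main} for classification. Section~\ref{sec:reduction} deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:curves}. Sections~\ref{sec:local} and~\ref{sec:counting} prove Theorem~\ref{thm:curves}. Section~\ref{sec:discussion} contains examples and an open question.

\section*{Preliminaries}

We write $x\cdot y=\sum_jx_jy_j$ for the bilinear product on $\CC^s$, $|x|$ for the Euclidean norm, and $\one=(1,\dots,1)$. Quotients, exponentials and logarithms of vectors are taken coordinatewise. For a meromorphic one-form $\alpha=f\,dx$ on a Riemann surface, $|\alpha|$ is the length element $|f||dx|$ and $|\alpha|^2$ is the corresponding area element. The degree of a meromorphic function on a compact Riemann surface is its number of poles, counted with multiplicity. Constants implied by $O(\cdot)$ are absolute, and those implied by $O_s(\cdot)$ depend only on $s$. All of them are computable.

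\begin{definition}
Let $s\geq2$ and let $\Pi\subseteq\RR^s$ be a two-dimensional linear subspace with orthonormal basis $a,b$. We call $\Pi$ a \emph{Diophantine plane} if
\begin{equation}\label{eq:dioph}
|(a\cdot v)(b\cdot v')-(a\cdot v')(b\cdot v)|\geq(9|v||v'|)^{-5s}
\end{equation}
for all linearly independent $v,v'\in\ZZ^s$. This does not depend on the orthonormal basis.
\end{definition}

In particular, no nonzero integer vector is orthogonal to a Diophantine plane.

\begin{lemma}\label{lm:dioph}
The lines $\PP(\Pi\otimes\CC)$ with $\Pi$ Diophantine are Zariski dense among all lines in $\PP(\CC^s)$.
\end{lemma}
\begin{proof}
Choose $a,b\in[-1,1]^s$ uniformly at random and fix independent $v,v'\in\ZZ^s$. The determinant in~\eqref{eq:dioph} is a bilinear form in $a,b$, in which some monomial $a_ib_j$ has a nonzero integer coefficient. Let $t=(9|v||v'|)^{-s-2}$. The coefficient of $a_i$, a linear form in $b$, has absolute value below $t$ with probability at most $t$. When this does not happen, the determinant has absolute value below $t^2$ with conditional probability at most $t$. Since
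\[
\sum_{v\neq0}(3|v|)^{-s-2}\leq\sum_{i\geq1}(2i+1)^s(3i)^{-s-2}\leq\sum_{i\geq1}(3i)^{-2}<\frac15,
\]
with probability at least $23/25$ all the determinants have absolute value at least $(9|v||v'|)^{-2s-4}$. Passing to an orthonormal basis divides them by at most $|a||b|\leq s$, which gives~\eqref{eq:dioph}. Finally, a subset of $\RR^{2s}$ of positive measure is Zariski dense in $\CC^{2s}$.
\end{proof}

\begin{definition}
Let $\Pi\subseteq\RR^s$ be a plane. A \emph{likelihood curve} over $\Pi$ is a compact connected Riemann surface $C$ with a nonconstant holomorphic map $u\colon C\to\PP(\Pi\otimes\CC)$ and a tuple $w=(w_1,\dots,w_s)$ of nonzero meromorphic functions such that
\begin{equation}\label{eq:likelihood}
u\cdot\dlog w=0.
\end{equation}
Given a basis $a,b$ of $\Pi$, we write $u=a+zb$ with $z$ a meromorphic function on $C$.
\begin{enumerate}
\item The \emph{number of sheets} of $C$ is $\deg(z)$.
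\item The \emph{degree} of $C$ is $\deg(w_1)+\dots+\deg(w_s)$.
\item A \emph{boundary point} is a zero or pole of some $w_j$.
\item A \emph{singular value} is the image under $u$ of a boundary point or of a ramification point of $u$.
\item We call $C$ \emph{primitive} if $z,w_1,\dots,w_s$ generate its function field.
\end{enumerate}
\end{definition}

\begin{example}[Example~\ref{ex:running} continued]
Substitute $u=a+zb$ in~\eqref{eq:running} for general $a,b\in\RR^3$. This expresses $z$ as a rational function of degree $k$ in $t$. With $w=(t,t^k,1-t-t^k)$, the $t$-line becomes a primitive likelihood curve with $k$ sheets and degree $2k+1$.
\end{example}

The following statement about curves is the core of the paper.

\begin{theorem}\label{thm:curves}
Let $K,D\geq1$. A primitive likelihood curve over a Diophantine plane in $\RR^s$ with at most $K$ sheets and degree at most $D$ has
\[
O_s\bigl(K^{15}D^{1-1/(15s)}\bigr)
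\]
singular values.
\end{theorem}

Equation~\eqref{eq:likelihood} is essential here. For instance, $w+1/w=z^D$ defines a two-sheeted cover of the $z$-line with $\deg(w)=D$ and with $2D$ branch points.

\section{Families of models}\label{sec:families}

In this section we state Theorem~\ref{thm:main} for complex varieties and use it to classify models. Positivity enters our argument only through the next lemma.

\begin{lemma}\label{lm:positive}
Let $\MM\subseteq\Delta_n$ be a model and let $X$ be the part of its Zariski closure in $(\CC^*)^{n+1}$.
\begin{enumerate}
\item We have $p_0+\dots+p_n=1$ on $X$, and no nonempty subsum of $p_0+\dots+p_n$ vanishes identically on $X$.
\item The ML degree of $X$ is at least one.
\end{enumerate}
\end{lemma}
\begin{proof}
As $\MM$ is Zariski dense in its closure, it contains a smooth point $q$ of $X$. The coordinates of $q$ are positive, which gives (a).

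For (b), take $u=q$. On $X$, the function $\ell_u$ agrees with $1+\sum_j(q_j\log p_j-p_j)$. On the ambient space, the latter has a critical point at $q$ with negative definite Hessian. The tangent space of $X$ at $q$ is defined over $\RR$, so $q$ is a nondegenerate critical point of $\ell_u|_X$. It persists for all nearby $u\in\CC^{n+1}$ by the implicit function theorem.
\end{proof}

Thus Theorem~\ref{thm:main} is a special case of the following result, which we prove in Section~\ref{sec:reduction}.

\begin{theorem}\label{thm:complex}
Let $X\subseteq(\CC^*)^{n+1}$ be a closed irreducible subvariety of dimension $r\geq1$ and ML degree $k\geq1$ that satisfies condition \textup{(a)} of Lemma~\ref{lm:positive}. Then $\deg(X)\leq(2nk)^{c(r)}$.
\end{theorem}

We call a model \emph{full} if it is the intersection of $\Delta_n$ with its Zariski closure. Every model is Zariski dense in a unique full model, which has the same degree and ML degree.

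\begin{theorem}\label{thm:classification}
Let $n,k\geq1$.
\begin{enumerate}
\item There are finitely many connected semialgebraic sets $B_i$ and semialgebraically trivial families $\mathcal F_i\subseteq B_i\times\Delta_n$ whose fibers are exactly the full models of ML degree $k$ in $\Delta_n$. They can be computed from $n$ and $k$. In particular, these models have finitely many homeomorphism types.
\item Let $\MM\subseteq\Delta_n$ have dimension $r\geq1$ and ML degree $k$. For each $j$, the $j$th coordinates of the critical points of $\ell_u$ for general $u$ are the roots of a polynomial of degree $k$ whose coefficients are forms in $u$ of degree at most $(2nk)^{O_r(1)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) By Theorem~\ref{thm:main} there is a computable bound $\delta$ on the degrees of these models. An irreducible variety of degree at most $\delta$ defined over $\RR$ is the zero set of real polynomials of degree at most $\delta$, and $\binom{n+1+\delta}{\delta}$ of them suffice. Let $B$ be the set of all such tuples of polynomials whose complex zero set is irreducible, lies in the hyperplane $\sum_jp_j=1$, has ML degree $k$, and has a smooth point with positive coordinates. Given irreducibility, the last condition says that the positive points are Zariski dense. So intersecting these zero sets with $\Delta_n$ gives exactly the desired models.

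In an algebraic family of varieties, irreducibility, the smooth locus and the tangent spaces of the fibers are given by computable constructible conditions. The conditions defining $B$ are first-order statements in these. So $B$ is a computable semialgebraic set by quantifier elimination. Hardt's theorem partitions $B$ into finitely many connected pieces over which the family is semialgebraically trivial. See~\cite{BPR} for these algorithms.

\medskip
(b) We use the notation of Subsection~\ref{subsec:heights} with $V=\{0,\dots,n\}$. Take the characteristic polynomial of $p_j$ for the degree-$k$ map $\pi_V$, and clear denominators so that its coefficients are coprime forms in $u$. Their common degree is the degree of $p_j$ on $C_\Gamma$, which is at most $H(V)$. Now apply Lemma~\ref{lm:heights} and Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
For $k=1$, the estimator has the form $p_j=\lambda_j\prod_i(h_i\cdot u)^{h_{ij}}$, where the rows $h_i$ of the integer Horn matrix $(h_{ij})$ can be taken nonzero and pairwise nonproportional~\cite{Huh14,DMS}. Part (b) bounds $\sum_i|h_{ij}|$ for each $j$. So only finitely many such matrices occur in $\Delta_n$.
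\end{remark}

\section{From models to likelihood curves and back}\label{sec:reduction}

In this section we deduce Theorem~\ref{thm:complex} from Theorem~\ref{thm:curves}. Let $X$ be as in Theorem~\ref{thm:complex}, and write $N=n+1$ and $\delta=\deg(X)$. To obtain an exponent that does not depend on $n$, we work with data supported on a small set of states.

\subsection{Data with small support}\label{subsec:heights}
Choose $I\subseteq\{0,\dots,n\}$ of size $r$ such that the $p_i$ with $i\in I$ are algebraically independent on $X$. For $j\notin I$, let $f_j$ be the irreducible polynomial in $(p_i)_{i\in I}$ and $p_j$ that vanishes on $X$. It defines a linear projection of $X$, so $\deg(f_j)\leq\delta$. Let $X^\circ$ be the dense open set of smooth points of $X$ at which $\partial_jf_j\neq0$ for all $j\notin I$. On $X^\circ$, the functions $\log p_i$ with $i\in I$ are local coordinates, and the critical points of $\ell_u$ are given by
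\begin{equation}\label{eq:critical}
u_i=\sum_{j\notin I}u_j\frac{p_i\,\partial_if_j}{p_j\,\partial_jf_j}\qquad(i\in I).
\end{equation}
For $I\subsetneq V\subseteq\{0,\dots,n\}$, let $\CC^V$ be the space of vectors supported on $V$. Let $\Lambda_V\subseteq X^\circ\times\PP(\CC^V)$ be the solution set of~\eqref{eq:critical}. It is isomorphic to $X^\circ\times\PP(\CC^{V\setminus I})$, so it is smooth and irreducible of dimension $\#V-1$.

\begin{definition}
The set $V$ is \emph{admissible} if the projection $\pi_V\colon\Lambda_V\to\PP(\CC^V)$ is dominant.
\end{definition}

\begin{lemma}\label{lm:admissible}
There is an admissible set of size at most $2r$. If $V$ is admissible, then so are its supersets, and $\deg(\pi_V)\leq k$.
\end{lemma}
\begin{proof}
The map $\pi_V$ is a local isomorphism at $(p,u)$ if and only if $p$ is a nondegenerate critical point of $\ell_u$. In our local coordinates this means that
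\begin{equation}\label{eq:hessian}
\det\Bigl(\sum_{j\in V\setminus I}u_j\operatorname{Hess}(\log p_j)\Bigr)\neq0.
\end{equation}
So $V$ is admissible if and only if this determinant is not identically zero, a property that passes to supersets.

By a dimension count, all critical points for general $u\in\CC^N$ lie in $X^\circ$. As $k\geq1$, the set $\{0,\dots,n\}$ is admissible. Its determinant~\eqref{eq:hessian} is a nonzero form of degree $r$ in $u$. Choose one of its monomials and add the at most $r$ indices occurring in it to $I$. This gives an admissible set.

Finally, a general fiber of $\pi_V$ consists of nondegenerate critical points. They persist when $u$ is perturbed in $\CC^N$, so there are at most $k$ of them.
\end{proof}

Let $V$ be admissible. Choose a smooth projective compactification $\overline\Lambda_V$ of $\Lambda_V$ on which $(1:p_0:\dots:p_n)$ and $u$ are morphisms, and let $P$ and $U$ be the pullbacks of the two hyperplane classes. By Bertini's theorem, the preimage $C_\Gamma\subseteq\overline\Lambda_V$ of a general line $\Gamma\subseteq\PP(\CC^V)$ is a smooth irreducible curve that is not contained in any proper closed subset prescribed in advance. We regard each $p_j$ as a multivalued algebraic function on $\Gamma$.

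\begin{definition}
Let $V$ be admissible and let $\Gamma\subseteq\PP(\CC^V)$ be a general line.
\begin{enumerate}
\item The \emph{height} of $V$ is $H(V):=P\cdot C_\Gamma=P\cdot U^{\#V-2}$.
\item For $0\leq j\leq n$, we let $\sigma_j(V)$ be the number of points of $\Gamma$ at which some branch of $p_j$ ramifies, vanishes or has a pole.
\end{enumerate}
\end{definition}

Each $p_j$ has degree at most $H(V)$ on $C_\Gamma$. The number $\sigma_j(V)$ does not depend on the general line. It is the degree of the reduced hypersurface in $\PP(\CC^V)$ along which $p_j$ ramifies, vanishes or has a pole. Such hypersurfaces are studied under the name of data-discriminants in~\cite{RT}.

\begin{lemma}\label{lm:heights}
For every admissible $V$ we have $\delta^{1/r}\leq H(V)\leq(2N\delta)^{r+1}$.
\end{lemma}
\begin{proof}
Write $e=\#V-1$. The fibers of $\Lambda_V\to X^\circ$ are linear subspaces of $\PP(\CC^V)$, so $P^rU^{e-r}=\delta$. Also $U^e=\deg(\pi_V)\geq1$. The Khovanskii--Teissier inequality for the nef classes $P$ and $U$ \cite[Section~1.6]{Laz04} gives
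\[
H(V)^r=(P\,U^{e-1})^r\geq(P^rU^{e-r})(U^e)^{r-1}\geq\delta.
\]
For the upper bound, parametrize $\Gamma$ by $u=a+zb$ and clear denominators in~\eqref{eq:critical}. We get $r$ equations of degree at most $N\delta+1$ in $(p,z)$. The curve $C_\Gamma$ is birational to an irreducible component of their zero set in $X\times\CC$. By B\'ezout's inequality, this component has degree at most $\delta(N\delta+1)^r\leq(2N\delta)^{r+1}$. The height $H(V)$ counts its points on a general affine hyperplane in the variables $p$, so it is at most this degree.
\end{proof}

\begin{remark}\label{re:converse}
The same equations with $u$ fixed show that $k\leq\delta(N\delta)^r$.
\end{remark}

\subsection{Heights and singular values}
We now compare $H(V)$ with the numbers $\sigma_j(V)$ in both directions. One direction comes from the following known result.

\begin{theorem}[Brownawell--Masser~\cite{BrM}, Voloch~\cite{Vol}]\label{thm:BM}
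Let $C$ be a smooth projective complex curve of genus $g$ and let $S\subseteq C$ be finite. Let $x_1,\dots,x_N$ be rational functions without zeros or poles outside $S$. Suppose that $x_1+\dots+x_N=1$ and that no nonempty subsum vanishes. Then the pullback of the hyperplane class under $(1:x_1:\dots:x_N)$ has degree at most $\binom N2\bigl(\#S+\max\{0,2g-2\}\bigr)$.
\end{theorem}

\begin{lemma}\label{lm:abc}
For every admissible $V$ we have $H(V)\leq N^2k\sum_{j=0}^n\sigma_j(V)$.
\end{lemma}
\begin{proof}
Let $\Sigma\subseteq\Gamma$ be the union of the sets counted by the $\sigma_j(V)$, and let $S\subseteq C_\Gamma$ be its preimage. The $p_j$ generate the function field of $C_\Gamma$ over that of $\Gamma$. Hence $C_\Gamma\to\Gamma$ is unramified outside $S$, and $2g-2+\#S=\deg(\pi_V)(\#\Sigma-2)$. It follows that $2g+\#S\leq k\,\#\Sigma$. As $\Gamma$ is general, no nonempty subsum of $p_0+\dots+p_n$ vanishes on $C_\Gamma$. Now apply Theorem~\ref{thm:BM}.
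\end{proof}

Theorem~\ref{thm:curves} bounds $\sigma_j(V)$ only for $j\in V$. The next lemma takes care of the other coordinates.

\begin{lemma}\label{lm:specialize}
If $V\subseteq V'$ are admissible, then $\sigma_j(V)\leq\sigma_j(V')$ for all $j$.
\end{lemma}
\begin{proof}
Fix a general line $a+zb$ in $\PP(\CC^V)$ and a nondegenerate critical point over a general value $z_0$. It extends to a holomorphic family of critical points $p(u)$ for $u\in\CC^{V'}$ near $a+z_0b$. Choose pairs $(a_i,b_i)\to(a,b)$ that span general lines in $\PP(\CC^{V'})$. On a small disc $B_0$, the functions $\varphi_i(z)=p_j(a_i+zb_i)$ converge uniformly to $\varphi(z)=p_j(a+zb)$.

Each $\varphi_i$ continues as a holomorphic function without zeros along all paths that avoid a set $\Sigma_i\subseteq\PP^1$ of size $\sigma_j(V')$. After passing to a subsequence, the $\Sigma_i$ converge to a set $\Sigma$ with $\#\Sigma\leq\sigma_j(V')$. Replace $B_0$ by a smaller disc whose closure avoids $\Sigma$.

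Consider any finite chain $B_0,B_1,\dots$ of overlapping discs in $\PP^1$ whose closures avoid $\Sigma$. For large $i$, we can continue $\varphi_i$ along the chain. On each disc it omits $0$, and it is constant or takes the value $1$ at most $H=H(V')$ times. Such functions form a normal family by Montel's theorem, since in the nonconstant case an $(H+1)$-st root omits both $0$ and some $(H+1)$-st root of unity. By induction along the chain and the theorems of Vitali and Hurwitz, the $\varphi_i$ converge on each disc to a continuation of $\varphi$ without zeros.

Since $C_\Gamma$ is connected, every branch of $p_j$ is a continuation of $\varphi$. So all points counted by $\sigma_j(V)$ lie in $\Sigma$.
\end{proof}

\begin{proposition}\label{prop:recursion}
Let $V$ be admissible with $\#V<s$. Then
\[
H(V)=O_s\Bigl(N^3k^{16}\max_{0\leq j\leq n}H(V\cup\{j\})^{1-1/(15s)}\Bigr).
\]
\end{proposition}
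\begin{proof}
Fix $j$ and let $V'=V\cup\{j\}$. By Lemma~\ref{lm:dioph}, we can compute $H(V')$ and $\sigma_j(V')$ on a line $\Gamma'$ that comes from a Diophantine plane in $\RR^{V'}$. On $C_{\Gamma'}$ we have $\sum_{i\in V'}u_i\dlog p_i=0$, because $p$ is a critical point of $\ell_u$. So the subfield of $\CC(C_{\Gamma'})$ generated over $\CC(\Gamma')$ by $(p_i)_{i\in V'}$ is the function field of a primitive likelihood curve. This curve has at most $k$ sheets and degree at most $sH(V')$. Its singular values include all points counted by $\sigma_j(V')$. By Lemma~\ref{lm:specialize} and Theorem~\ref{thm:curves},
\[
\sigma_j(V)\leq\sigma_j(V')=O_s\bigl(k^{15}H(V')^{1-1/(15s)}\bigr).
\]
We conclude with Lemma~\ref{lm:abc}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:complex} and~\ref{thm:main}]
For $s\geq2r$, let $\mu_s\geq0$ be the maximum of $\log H(V)$ over all admissible $V$ with $\#V\leq s$. Such sets exist by Lemma~\ref{lm:admissible}. Proposition~\ref{prop:recursion} gives
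\[
\mu_{s-1}\leq\Bigl(1-\frac1{15s}\Bigr)\mu_s+O_s(\log(2Nk))\qquad(s>2r).
\]
Lemma~\ref{lm:heights} gives $\log\delta\leq r\mu_{2r}$, and then $\mu_s\leq(r+1)(\log(2N)+r\mu_{2r})$ for all $s$. Since the harmonic series diverges, there is an $s_1$ depending only on $r$ such that
\[
\prod_{s=2r+1}^{s_1}\Bigl(1-\frac1{15s}\Bigr)\leq\frac1{2r(r+1)}.
\]
Combining these inequalities, we find $\mu_{2r}\leq\frac12\mu_{2r}+O_r(\log(2Nk))$. Therefore $\log\delta=O_r(\log(2nk))$.
\end{proof}

\section{Likelihood curves near a rational hyperplane}\label{sec:local}

In this section we prepare the proof of Theorem~\ref{thm:curves}. Two branches of $\log w$ differ by $2\pi im$ with $m\in\ZZ^s$, and we plan to tell them apart by the value of $u\cdot\log w$. This fails where $u\cdot m=0$. So we need to understand likelihood curves close to such a hyperplane.

\medskip
Throughout, $C$ is a likelihood curve with $K$ sheets and degree $D\geq1$ over a Diophantine plane $\Pi\subseteq\RR^s$. We fix a real number $L\geq2$ and a vector $m\in\ZZ^s$ with $0<|m|\leq L$. We choose the orthonormal basis $a,b$ of $\Pi$ such that $a\cdot m=0$ and $\beta:=b\cdot m>0$, and call it \emph{adapted} to $m$. The hyperplane $u\cdot m=0$ then becomes the point $z=0$. The left side of~\eqref{eq:dioph} for the pair $v,m$ is $\beta|a\cdot v|$. Hence
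\begin{equation}\label{eq:adapted}
(9L)^{-5s}\leq\beta\leq L\qquad\text{and}\qquad|a\cdot v|\geq(9L|v|)^{-6s}\quad\text{for all }v\in\ZZ^s\setminus\RR m,
\end{equation}
where the first inequality comes from taking a standard basis vector for $v$.

\subsection{Boundary points and lengths}
The first lemma says that $w$ leaves the torus only over rational hyperplanes. This phenomenon is well known, see~\cite{Huh14,SV}.

\begin{lemma}\label{lm:boundary}
For a boundary point $c$, let $v_c=(\ord_cw_j)_j\in\ZZ^s\setminus\{0\}$. Then $u(c)\cdot v_c=0$ and $|v_c|\leq D$. The boundary points have at most $(2L+1)^s+2D/L$ images under $u$.
\end{lemma}
\begin{proof}
Taking the residue of~\eqref{eq:likelihood} at $c$ gives $u(c)\cdot v_c=0$. As $v_c$ is not orthogonal to $\Pi$, it determines $u(c)$. So the points with $|v_c|\leq L$ have at most $(2L+1)^s$ images. Counting zeros and poles gives $|v_c|\leq D$ and $\sum_c|v_c|\leq2D$. Hence there are at most $2D/L$ other boundary points.
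\end{proof}

For $t>0$, let $\lambda(t)=\sum_j\int_{|z|=t}|\dlog w_j|$, where the integrals are taken on $C$. We call $t$ \emph{good} if the circle $|z|=t$ contains no singular value and $\lambda(t)\leq32\pi KD$. To find good radii we intersect a curve with its complex conjugate, as is done for amoebas in~\cite{Mik}.

\begin{lemma}\label{lm:length}
For every $t>0$, the good radii in $[t/2,t]$ have measure at least $t/4$.
\end{lemma}
\begin{proof}
Let $f$ be a nonconstant meromorphic function on $C$. We claim that the total variation of $\arg f$ on the preimage of any real line in the $z$-plane is at most $2\pi K\deg(f)$. After an affine change of $z$, the line is $\RR$. Let $\overline C$ be the conjugate Riemann surface. On $C\times\overline C$, consider the curves
\[
Z=\{z(c)=\overline{z(c')}\}\qquad\text{and}\qquad Z_\theta=\{f(c)=e^{2i\theta}\overline{f(c')}\}\quad(0\leq\theta<\pi).
\]
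They are pullbacks of curves of bidegree $(1,1)$ in $\PP^1\times\PP^1$, so $Z\cdot Z_\theta=2K\deg(f)$. Each component of $Z$ dominates both factors and therefore lies in at most one $Z_\theta$. So for almost all $\theta$, at most $2K\deg(f)$ points $c$ satisfy $z(c)\in\RR$ and $\arg f(c)\equiv\theta\pmod\pi$. Integrating over $\theta$ proves the claim.

Write $z=x+iy$. On each sheet we have $|\dlog f/dz|\leq|\partial_x\arg f|+|\partial_y\arg f|$. We integrate over the square $[-t,t]^2$, apply the claim to its horizontal and vertical segments, and sum over $f=w_j$. This gives $\int_0^t\lambda(\tau)\,d\tau\leq8\pi KDt$. So $\lambda$ exceeds $32\pi KD$ on a subset of $[0,t]$ of measure at most $t/4$.
\end{proof}

\subsection{Monomials of small oscillation}
Next we show that over a small disc around $z=0$, the point $w$ moves essentially only in the direction $m$. We write $w^q=\prod_jw_j^{q_j}$.

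\begin{proposition}\label{prop:oscillation}
There is a radius $0<\rho\leq1/2$ with $\log(1/\rho)=O_s(K\log(KLD))$ such that the following hold for every connected component $W$ of $\{|z|<\rho\}\subseteq C$.
\begin{enumerate}
\item All boundary points in $W$ lie over $z=0$.
\item Let $q\in\ZZ^s$ with $q\cdot m=0$ and $|q|\leq L$. Then $w^q$ has a holomorphic logarithm on $W$ whose image has diameter at most $1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $R=16KD$ and $\rho_0=(9LR)^{-6s}/(2R)$. By~\eqref{eq:adapted},
\begin{equation}\label{eq:parallel}
v\in\ZZ^s,\quad|v|\leq R,\quad|a\cdot v|\leq\rho_0R\qquad\Longrightarrow\qquad v\in\RR m.
\end{equation}
At a boundary point $c$ with $|z(c)|\leq\rho_0$ we have $a\cdot v_c=-z(c)\,b\cdot v_c$ by Lemma~\ref{lm:boundary}. So $v_c\in\RR m$ by~\eqref{eq:parallel}, and then $z(c)=0$. This proves (a) for every $\rho\leq\rho_0$. It also shows that $y:=w^q$ has no zeros or poles on $\{|z|\leq\rho_0\}$. We may assume that $y$ is not constant.

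\medskip
Let $t\leq\rho_0$ be good, let $\gamma$ be one of the closed curves that make up $\{|z|=t\}$, and write $\int_\gamma\dlog w=2\pi iv$. Then $2\pi|v|\leq\lambda(t)\leq2\pi R$, and~\eqref{eq:likelihood} gives
\[
2\pi|a\cdot v|=\Bigl|\int_\gamma z\,(b\cdot\dlog w)\Bigr|\leq t\lambda(t)\leq2\pi\rho_0R.
\]
So $v\in\RR m$. Thus $y$ has winding number $q\cdot v=0$ along $\gamma$.

\medskip
We now use the classical decay argument for the Dirichlet integral. Put
\[
E(t)=\int_{|z|<t}|\dlog y|^2,\qquad\lambda_y(t)=\int_{|z|=t}|\dlog y|\leq L\lambda(t).
\]
For good $t\leq\rho_0$, Stokes' theorem gives $E(t)=\sum_\gamma\int_\gamma\log|y|\,d\arg y$. Because the winding numbers vanish, we may subtract from $\log|y|$ on each $\gamma$ its value at one point of $\gamma$. Together with the Cauchy--Schwarz inequality, this yields
\begin{equation}\label{eq:energy}
E(t)\leq\lambda_y(t)^2\leq2\pi Kt\,E'(t).
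\end{equation}
A good radius in $[\rho_0/2,\rho_0]$ shows that $E(\rho_0/2)\leq(2\pi LR)^2$. Integrating $E'/E$ over the good radii and using Lemma~\ref{lm:length}, we also get $E(t/2)\leq e^{-1/(8\pi K)}E(t)$ for all $t\leq\rho_0$. So there is an integer $\nu=O(K\log(KLD))$, independent of $q$, such that $t=2^{-\nu}\rho_0$ satisfies $8\pi KE(t)\leq1/4$. We set $\rho=t/2$.

\medskip
By Lemma~\ref{lm:length}, there is a good $\tau\in[\rho,t]$ with $E'(\tau)\leq4E(t)/t$. Then $\lambda_y(\tau)\leq1/2$ by~\eqref{eq:energy}. For each component $\gamma$ of $\{|z|=\tau\}$, a lift of $y(\gamma)$ under the exponential map is a closed curve. Enclose it in a closed disc whose radius is its length, and let $Y\subseteq\CC^*$ be the union of the exponentials of these discs. Each $y(\gamma)$ is contractible in $Y$. By the argument principle, $y$ takes no value outside $Y$ on $\{|z|<\tau\}$.

So $y(W)$ is a connected subset of $Y$. In the flat cylinder $\CC^*\cong\CC/2\pi i\ZZ$, the diameters of our discs sum to at most $1$. Hence $y(W)$ has diameter at most $1$ there, and it lifts isometrically to $\CC$.
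\end{proof}

\subsection{An area bound on the punctured disc}
The punctured disc has infinite area in the metric $|dz/z|$. The next proposition shows that a certain weighted area is nevertheless small. It does not refer to the curve $C$.

\begin{proposition}\label{prop:disc}
Let $0<\rho\leq1/2$ and let $z\colon W\to\{|z|<\rho\}$ be a proper holomorphic map of degree $K$ from a Riemann surface. Let $\eta$ be holomorphic on $W$ with $|\eta|\leq1$, and put $h=\eta/z$. Suppose that $\phi$ is a real function on $W\setminus\{z=0\}$ with $d\phi=-\re(h\,dz/z)$. Then
\[
\int_{\{|h|<1,\ |\phi|<1\}}\Bigl|h\frac{dz}z\Bigr|^2=O\bigl(K^6\log(1/\rho)\bigr).
\]
\end{proposition}
\begin{proof}
We first find an annulus of values that $h$ rarely takes. Let $T$ be a variable and consider
\[
Q(z,T)=\prod_{z(c)=z}\bigl(zT-\eta(c)\bigr)=\sum_{j\geq0}Q_j(T)z^j,
\]
where the $K$ points $c$ are taken with multiplicity. This is a monic polynomial in $zT$ whose coefficients are holomorphic for $|z|<\rho$. Hence $\deg(Q_j)\leq j$, and $Q_K$ is monic of degree $K$. The nonzero polynomials among $Q_0,\dots,Q_K$ have at most $K^2$ roots in total. So there is an $M$ with $2\leq M\leq3K^2+2$ such that no root has absolute value in $(M-1,M+2)$. Put
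\[
A=\{M\leq|T|\leq M+1\},\qquad\Theta=(2M+3)^K,\qquad c_j=\min_A|Q_j|\quad(0\leq j\leq K).
\]
All roots have distance at least $1$ from $A$, and $A$ has diameter $2M+2$. Therefore $c_j\leq|Q_j|\leq\Theta c_j$ on $A$, and $c_K\geq1$. For $T\in A$ we have $|Q(z,T)|\leq\Theta$, and so $|Q_j(T)|\leq\Theta\rho^{-j}$ for all $j$. It follows that
\begin{equation}\label{eq:tail}
\Bigl|\sum_{j>K}Q_j(T)z^j\Bigr|\leq\frac{|z|^K}4\qquad\text{for }T\in A\text{ and }|z|\leq\rho_1:=\frac{\rho^{K+1}}{8\Theta}.
\end{equation}

Call a radius $t$ \emph{dominated} if there is a $j\leq K$ with $c_jt^j>2K\Theta c_it^i$ for all $i\leq K$ other than $j$. If $t$ is not dominated, then two nonzero terms $c_it^i$ and $c_jt^j$ agree up to a factor of $2K\Theta$. So the radii that are not dominated have measure at most
\[
\kappa:=2K^2\log(2K\Theta)=O(K^4)
\]
with respect to $dt/t$. If $t\leq\rho_1$ is dominated with index $j$, then $c_jt^j\geq c_Kt^K\geq t^K$, and~\eqref{eq:tail} gives
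\[
|Q(z,T)-Q_j(T)z^j|\leq\tfrac34c_jt^j<|Q_j(T)z^j|\qquad\text{for }T\in A\text{ and }|z|=t.
\]
Thus $Q(\cdot,T)$ has no zero on the circle $|z|=t$, and by Rouch\'e's theorem it has $j\leq K$ zeros inside.

Choose a dominated $\rho_2\in[e^{-\kappa-1}\rho_1,\rho_1]$ and let $W'=\{0<|z|<\rho_2\}$. On $W'$, the function $h$ takes each value in $A$ at most $K$ times, and only over radii that are not dominated. Hence
\begin{equation}\label{eq:annulus}
\int_{W'\cap\{h\in A\}}|dh|^2\leq\pi K(2M+1),\qquad\int_{W'\cap\{h\in A\}}\Bigl|\frac{dz}z\Bigr|^2\leq2\pi K\kappa.
\end{equation}

\medskip
Now let $\chi=\max\{0,\min\{1,M+1-|h|\}\}$ and $\psi=\max\{-1,\min\{1,\phi\}\}$. The form $\alpha=-\im(h\,dz/z)$ is closed and $d\phi\wedge\alpha=|h\,dz/z|^2$. We apply Stokes' theorem to the Lipschitz form $\chi\psi\alpha$ on $\{\varepsilon<|z|<\rho_2\}$. Each of the two circles $|z|=\varepsilon$ and $|z|=\rho_2$ contributes at most $2\pi K(M+1)$. The form $d\chi$ vanishes outside $\{h\in A\}$ and satisfies $|d\chi|\leq|dh|$. Using~\eqref{eq:annulus} and the Cauchy--Schwarz inequality, and letting $\varepsilon\to0$, we obtain
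\[
\int_{W'\cap\{|\phi|<1\}}\chi\Bigl|h\frac{dz}z\Bigr|^2\leq4\pi K(M+1)+(M+1)\sqrt{\pi K(2M+1)\cdot2\pi K\kappa}=O(K^6).
\]
The remaining region $\{\rho_2\leq|z|<\rho,\ |h|<1\}$ contributes at most $2\pi K\log(1/\rho_2)=O(K^5\log(1/\rho))$.
\end{proof}

\section{Counting singular values}\label{sec:counting}

In this section we prove Theorem~\ref{thm:curves}. Our main tool is the Multiplicity Bound, which limits how often a likelihood curve can pass through the identity of the torus.

\subsection{The Multiplicity Bound}
Corvaja and Zannier~\cite{CZ} bound the number of common zeros of $w_1-1$ and $w_2-1$ in terms of the degree and the Euler characteristic of the punctured curve. We cannot use their estimate, since that Euler characteristic is what we want to control. Instead we use Lelong's inequality \cite[Chapter~3, Section~2]{GH}: if $\Psi$ is a proper holomorphic map from a Riemann surface $\Omega$ to the open unit ball of $\CC^e$, nonconstant on each component, then
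\begin{equation}\label{eq:lelong}
\pi\cdot\#\Psi^{-1}(0)\leq\sum_{i=1}^e\int_\Omega|d\Psi_i|^2.
\end{equation}
The idea of bounding multiplicities by means of a large ball in the universal cover that embeds in the quotient comes from Lazarsfeld's work on abelian varieties~\cite{Laz96}. Our torus contains no large embedded ball. We make up for this by adding coordinates that separate the branches of $\log w$ and that have small area because of~\eqref{eq:likelihood}.

\begin{proposition}[Multiplicity Bound]\label{prop:multiplicity}
Let $C$ be a likelihood curve with $K$ sheets and degree $D\geq1$ over a Diophantine plane in $\RR^s$. Then for every $L\geq2$,
\[
\#\{c\in C\mid w(c)=\one\}\leq\frac{4D}L+O_s\bigl(K^7L^{13s}\log(KLD)\bigr).
\]
\end{proposition}

We set up the proof. Let
\[
\widetilde C=\{(c,\xi)\in C\times\CC^s\mid\exp(\xi)=w(c)\}.
\]
This is a possibly disconnected covering space of the complement of the boundary points in $C$. For each $m\in\ZZ^s$ with $0<|m|\leq L$, define a meromorphic function on $\widetilde C$ by
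\[
G_m=\frac{u\cdot\xi}{u\cdot m}.
\]
Let $\Psi=(\xi/L,(G_m)_m)$, and let $\Omega\subseteq\widetilde C$ be the open set where $\Psi$ is holomorphic and $|\Psi|<1$.

\begin{lemma}\label{lm:embedding}
The map $\Psi$ from $\Omega$ to the open unit ball is proper, and the projection $\Omega\to C$ is injective.
\end{lemma}
\begin{proof}
The set $\{|\xi|\leq L\}\subseteq\widetilde C$ is compact and $|\Psi|\colon\widetilde C\to[0,\infty]$ is continuous. This gives properness. Suppose that $(c,\xi)$ and $(c,\xi+2\pi im)$ both lie in $\Omega$, with $m\neq0$. Then $2\pi|m|<2L$, so $G_m$ is a coordinate of $\Psi$. Its germs at the two points differ by the constant $2\pi i$. This is impossible, as $|G_m|<1$ at both points.
\end{proof}

From now on we regard $\Omega$ as an open subset of $C$, on which $\xi$ is a holomorphic logarithm of $w$.

\begin{lemma}\label{lm:area}
For every $m$ as above, $\int_\Omega|dG_m|^2=O_s\bigl(K^7L^{12s}\log(KLD)\bigr)$.
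\end{lemma}
\begin{proof}
Take the basis $a,b$ adapted to $m$, and put $\eta=a\cdot\xi$, $\zeta=b\cdot\xi$ and $h=\eta/z$. Equation~\eqref{eq:likelihood} reads $d\eta+z\,d\zeta=0$. Therefore
\begin{equation}\label{eq:dG}
\beta G_m=h+\zeta,\qquad\beta\,dG_m=dh+d\zeta=-h\frac{dz}z.
\end{equation}
On $\Omega$, the functions $\eta$, $\zeta$ and $h+\zeta$ have absolute value less than $L$, and so $|h|<2L$. By the lower bound for $\beta$ in~\eqref{eq:adapted}, it suffices to show that
\begin{equation}\label{eq:goal}
\int_\Omega\Bigl|h\frac{dz}z\Bigr|^2=O_s\bigl(K^7L^{2s}\log(KLD)\bigr).
\end{equation}
Let $\rho$ be as in Proposition~\ref{prop:oscillation}. Since $|h|\leq L/|z|$, the part of $\Omega$ with $|z|\geq1$ contributes at most $\pi KL^2$. The part with $\rho\leq|z|\leq1$ contributes at most $8\pi KL^2\log(1/\rho)$. Both are within the bound~\eqref{eq:goal}.

\medskip
Let $W$ be a component of $\{|z|<\rho\}\subseteq C$, with $K_W$ sheets. Choose an index $i$ with $m_i\neq0$. For $j\neq i$, let $q_j=m_ie_j-m_je_i$, where $e_1,\dots,e_s$ is the standard basis. Then $q_j\cdot m=0$ and $|q_j|\leq L$. Since $a\cdot m=0$, we have
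\[
\eta=\sum_{j\neq i}\frac{a_j}{m_i}\,(q_j\cdot\xi).
\]
By Proposition~\ref{prop:oscillation}(b), on each component of $W\cap\Omega$ the function $q_j\cdot\xi$ is the restriction of a holomorphic logarithm of $w^{q_j}$ on $W$. This logarithm has absolute value less than $L^2$ somewhere, hence less than $L^2+1$ everywhere on $W$. There are at most $1+(2L^2+2)/(2\pi)\leq L^2$ such logarithms.

So on each component of $W\cap\Omega$, the function $\eta$ is the restriction of one of at most $L^{2s-2}$ holomorphic functions $\widehat\eta$ on $W$. Each of them satisfies $d\widehat\eta=a\cdot\dlog w$ and $|\widehat\eta|\leq L+s$. For each $\widehat\eta$, put
\[
\widehat h=\widehat\eta/z,\qquad\widehat\phi=\re\widehat h+\sum_jb_j\log|w_j|.
\]
By Proposition~\ref{prop:oscillation}(a), the function $\widehat\phi$ is defined on $W\setminus\{z=0\}$. The computation in~\eqref{eq:dG} gives $d\widehat\phi=-\re(\widehat h\,dz/z)$. On the components of $W\cap\Omega$ where $\eta=\widehat\eta$, we have $|\widehat h|<2L$ and $|\widehat\phi|=|\re(h+\zeta)|<L$.

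We apply Proposition~\ref{prop:disc} to $\widehat\eta/(2L+s)$ and $\widehat\phi/(2L+s)$. It shows that these components contribute $O_s(L^2K_W^6\log(1/\rho))$. Summing over all $\widehat\eta$ and all $W$ gives $O_s(K^6L^{2s}\log(1/\rho))$, which proves~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:multiplicity}]
At most $K(2L+1)^s$ points of $C$ satisfy $u\cdot m=0$ for one of our vectors $m$. Every other point $c$ with $w(c)=\one$ gives a zero $(c,0)\in\Omega$ of $\Psi$. As $w$ is not constant, $\Psi$ is nonconstant on each component of $\Omega$.

By Lemma~\ref{lm:embedding}, a nonconstant $w_j$ takes each value at most $\deg(w_j)$ times on $\Omega$. These values lie in the annulus $e^{-L}<|w_j|<e^L$, which has area $4\pi L$ in the flat metric. So $\sum_j\int_\Omega|d\xi_j|^2\leq4\pi LD$. Lelong's inequality~\eqref{eq:lelong} now gives
\[
\#\Psi^{-1}(0)\leq\frac{4D}L+\frac1\pi\sum_m\int_\Omega|dG_m|^2.
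\]
The sum has at most $(2L+1)^s$ terms, each of which is bounded by Lemma~\ref{lm:area}.
\end{proof}

\subsection{From ramification points to multiplicities}
It remains to apply the Multiplicity Bound to the quotient of two branches of $w$.

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Let $C$ be the given curve. If $w$ is constant, then $u$ is an isomorphism because $C$ is primitive, and there are no singular values. So assume that $w$ is not constant.

Consider the fiber product of $u\colon C\to\PP(\Pi\otimes\CC)$ with itself. Let $C_1,\dots,C_l$ be the normalizations of its irreducible components other than the diagonal, and write $\pi_1,\pi_2$ for the projections to $C$. The tuple
\[
w'=(w\circ\pi_1)/(w\circ\pi_2)
\]
satisfies~\eqref{eq:likelihood}, so it makes each $C_i$ a likelihood curve over $\Pi$. Each projection has total degree less than $K$. Hence the numbers of sheets of the $C_i$ sum to at most $K^2$, and their degrees sum to at most $2KD$.

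\medskip
Let $c\in C$ be a ramification point of index $e\geq2$ that is not a boundary point. In suitable local coordinates, $u$ is given by $x\mapsto x^e$. The branch $x_2=\exp(2\pi\sqrt{-1}/e)\,x_1$ of the fiber product gives a point over $(c,c)$ on some $C_i$ at which $w'=\one$. Since $C$ is primitive, the pair $(u,w)$ is injective outside a finite subset of $C$. So $w'$ is not identically $\one$ on $C_i$. It is therefore not constant, and the Multiplicity Bound applies to $C_i$. Distinct points $c$ give distinct points on the $C_i$.

\medskip
We sum the Multiplicity Bound over these curves and add the images of the boundary points, counted in Lemma~\ref{lm:boundary}. For every $L\geq2$, the number of singular values of $C$ is at most
\[
\frac{10KD}L+O_s\bigl(K^{14}L^{13s}\log(KLD)\bigr).
\]
Take $L=2D^{1/(15s)}$. The first term becomes $5KD^{1-1/(15s)}$ and the second becomes $O_s(K^{15}D^{14/15})$. This proves Theorem~\ref{thm:curves}, and with it Theorem~\ref{thm:main}.
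\end{proof}

\section{Examples and Discussion}\label{sec:discussion}

Example~\ref{ex:running} shows that a bound on the degree must grow at least linearly in $k$. The next two examples concern the exponent and the hypothesis on subsums.

\begin{example}\label{ex:mixture}
Pick one of $q$ biased coins at random, toss it $e$ times, and record the coin and the number of heads. This gives the model
\[
p_{ij}=\theta_i\binom ejt_i^j(1-t_i)^{e-j}\qquad(1\leq i\leq q,\ 0\leq j\leq e)
\]
with $\theta\in\Delta_{q-1}$. It has $n+1=q(e+1)$ states, dimension $2q-1$ and ML degree one. It is the join of $q$ rational normal curves in independent subspaces, so its degree is $e^q$. Letting $e\to\infty$, we see that $c(2q-1)\geq q$.
\end{example}

\begin{example}
Let $(x,y)=(t,t^e(1-t))$. The curve $(1,x,-x,y,-y)$ lies in the hyperplane $\sum_jp_j=1$. It has ML degree one and degree $e+1$. So Theorem~\ref{thm:complex} fails if subsums are allowed to vanish.
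\end{example}

For a curve whose normalization is immersed in the torus, the ML degree equals $2g-2+\#S$, where $S$ is the set of zeros and poles of the coordinates. In that case Theorem~\ref{thm:BM} alone gives the bound $\binom{n+1}2(k+2)$ for the degree. Each cusp lowers the ML degree, and cusps do occur in models.

\begin{example}
The discriminant of a cubic gives rise to the following quartic curve in $\Delta_3$, see~\cite{HS,DMS}:
\[
t\mapsto\frac1{27t^2}\bigl((2-t)^2(2t-1)^2,\ 4(2t-1)^3,\ 4t(2-t)^3,\ 18t(2-t)(2t-1)\bigr),\qquad\tfrac12\leq t\leq2.
\]
Here $S=\{0,\frac12,2,\infty\}$, so $\ell_u$ has two critical points on the parameter line. One of them is $t=-1$ for every $u$, and it maps to the cusp $(3,-4,-4,6)$. So the ML degree is one. In~\cite{BiM}, critical points are counted on the parameter line, and this model lies outside the class studied there. Theorem~\ref{thm:main} covers both conventions, since the count on the parameter line is at least the ML degree.
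\end{example}

We have not tried to optimize $c(r)$, and the value given by our proof is very large. In particular, we do not recover the sharp bound $2n-1$ for the curves of~\cite{BiM,ANO}, and the algorithm in Theorem~\ref{thm:classification} is not practical. All the models above have degree at most linear in $k$ when $n$ is fixed, which suggests the following.

\begin{question}
Is there, for every $n$, a constant $A_n$ such that every model in $\Delta_n$ of ML degree $k$ has degree at most $A_nk$?
\end{question}

\end{document}
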